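\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\rkCB}{rk_{CB}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\PK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\acting}{\curvearrowright}
\newcommand{\bs}{\backslash}
\newcommand{\sm}{\smallsetminus}
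\newcommand{\defin}[1]{\textbf{#1}}

\title{Perfect kernel and dynamics: from subgroups of the second kind to dihedral fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a countable group act non-elementarily on a hyperbolic space, with a loxodromic WPD element. We show that the closure of the set of subgroups whose limit set is not full lies in the perfect kernel of the space of subgroups. In the absence of finite normal subgroups, the conjugation action on this closure has a mixing property which implies high topological transitivity, and no larger subspace has this property. This removes the convexity assumptions from results of Azuelos--Gaboriau and Hull--Minasyan--Osin. In contrast, a hyperbolic analogue of Higman's group has no largest highly topologically transitive subspace containing the trivial subgroup. Finally, we prove that every finite volume hyperbolic 3-manifold group virtually fibers over the infinite dihedral group, and deduce that its Cantor-Bendixson rank is exactly $3$.
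\end{abstract}

\noindent{\small\textbf{MSC-classification:} 37B05; 20F65; 20F67; 20E08; 57K32}

\tableofcontents

\section{Introduction}

The subgroups of a countable group $G$ form a compact space $\Sub(G)$, on which $G$ acts by conjugation. Its largest perfect subspace is the \defin{perfect kernel} $\PK(G)$. The \defin{Cantor-Bendixson rank} $\rkCB(G)$ is the number of times isolated points must be removed in order to reach $\PK(G)$.

Azuelos and Gaboriau \cite{AG} found two sources of perfect invariant subspaces. One is the closure of the set of infinite index quasiconvex subgroups of a non-elementary hyperbolic group. The other is the closure of the set of subgroups with infinite quotient graph, for suitable actions on trees. When $G$ has no non-trivial finite normal subgroup, they proved that both are highly topologically transitive. Hull, Minasyan and Osin \cite{HMO} obtained high topological transitivity, and a stronger property involving random walks, for infinite index convex cocompact subgroups of partially WPD actions and for infinite index relatively quasiconvex subgroups. We show that convexity is not needed for such results: what matters is the size of the limit set.

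\paragraph{Subgroups of the second kind}
Let $G\acting X$ be a non-elementary action on a geodesic hyperbolic space. Assume that it is \defin{partially WPD}, meaning that some loxodromic element is WPD. The groups with such an action are the acylindrically hyperbolic groups \cite{Osin}. Write $\Lambda(E)\subseteq\partial X$ for the limit set of a subset $E\subseteq G$, and $\Lambda=\Lambda(G)$. As for Kleinian groups, a subgroup $H$ is of the \defin{first kind} if $\Lambda(H)=\Lambda$, and of the \defin{second kind} otherwise. Set
\[\cS(G,X):=\overline{\{H\in\Sub(G):\Lambda(H)\neq\Lambda\}}.\]

Call a subset of $G$ \defin{negligible} if it is contained in $E_1\cup E_2^{-1}$, where $\Lambda(E_1)$ and $\Lambda(E_2)$ are nowhere dense in $\Lambda$. An action of $G$ on a topological space is \defin{mixing at infinity} if $\{g: gU\cap V=\emptyset\}$ is negligible for all non-empty open sets $U,V$. Finitely many negligible sets never cover $G$, so such an action is highly topologically transitive.

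\begin{theoremintro}[Theorem~\ref{thm:main}]\label{A}
Let $G\acting X$ be a non-elementary partially WPD action of a countable group. Then
\[\cS(G,X)\subseteq\PK(G).\]
If $G$ has no non-trivial finite normal subgroup, then $G\acting\cS(G,X)$ is mixing at infinity. Conversely, every invariant subspace of $\Sub(G)$ which has at least two points and is mixing at infinity is contained in $\cS(G,X)$.
\end{theoremintro}

This gives the common generalisation requested in \cite[Question 7.5]{AG}. For trees it recovers the space of \cite{AG} exactly (Example~\ref{ex:trees}). For hyperbolic groups it gives a space which can be strictly larger than those of \cite{AG} and \cite{HMO} (Example~\ref{ex:strict}). The WPD assumption cannot be weakened to topological freeness on $\Lambda$; this answers \cite[Question 5.14]{AG} negatively (Example~\ref{ex:psl}).

The probabilistic statement of \cite{HMO} also holds without convexity. Following that paper, an action is \defin{topologically $\mu$-mixing} if $\mu^{*n}(\{g:gU\cap V\neq\emptyset\})\to1$ for all non-empty open sets $U,V$.

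\begin{theoremintro}\label{B}
Let $G\acting X$ be as above, and suppose that $G$ has no non-trivial finite normal subgroup. Let $\mu$ be a probability measure on $G$ whose support is finite, symmetric and generating. Let $\nu$ and $\check\nu$ be the hitting measures on $\Lambda$ of the random walk and of the reflected walk. Then the action of $G$ on the closure of $\{H:\nu(\Lambda(H))=\check\nu(\Lambda(H))=0\}$ is topologically $\mu$-mixing.
\end{theoremintro}

\paragraph{Hyperbolic groups}
One would like to eliminate $X$ from Theorem~\ref{A}, by finding one transitive subspace which contains all the spaces $\cS(G,X)$. This is impossible, even for the two spaces of \cite{AG}.

\begin{theoremintro}\label{C}
There is a torsion-free non-elementary hyperbolic group $G$, with a minimal irreducible action on a tree $T$ in which two edge stabilisers intersect trivially, such that no topologically transitive subspace of $\Sub(G)$ contains both $\cS(G,T)$ and all infinite index quasiconvex subgroups. In particular, there is no largest highly topologically transitive subspace containing the trivial subgroup.
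\end{theoremintro}

\paragraph{Hyperbolic 3-manifold groups}
By \cite[Theorem 6.12]{AG}, a closed hyperbolic 3-manifold group has Cantor-Bendixson rank $2$ or $3$, and \cite[Question 6.13]{AG} asks whether $2$ occurs. It does not.

\begin{theoremintro}\label{D}
Let $G$ be a lattice in $\mathrm{Isom}(\mathbb H^3)$, cocompact or not. Then
\[\PK(G)=\cS(G,\mathbb H^3)\qquad\text{and}\qquad\rkCB(G)=3.\]
\end{theoremintro}

A group \defin{virtually fibers} over $Q$ if a finite index subgroup maps onto $Q$ with finitely generated kernel. As explained in \cite{AG}, following Biringer, rank $3$ comes from virtual fibering over the infinite dihedral group $D_\infty$. The main step is therefore the following refinement of the virtual fibering theorems of Agol \cite{Agol08,Agol13} and Kielak \cite{Kielak}.

\begin{theoremintro}\label{E}
Let $G$ be a finitely generated acylindrically hyperbolic group which virtually embeds in a right-angled Artin group. Then $G$ virtually fibers over $D_\infty$ if and only if $\beta_1^{(2)}(G)=0$.
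\end{theoremintro}

\section{Notation and preliminaries}

The sets $\{L:L\cap F=H\cap F\}$, with $F\subseteq G$ finite, form a neighbourhood basis of $H\in\Sub(G)$. The overgroups of a finitely generated subgroup form a clopen set. Consequently, $H\in\cS(G,X)$ if and only if all finitely generated subgroups of $H$ are of the second kind. An action on a space $Y$ is \defin{topologically transitive} if every non-empty open set has a translate meeting any other given one. It is \defin{highly topologically transitive} if this holds for the diagonal action on every $Y^r$.

\paragraph{Actions on hyperbolic spaces.}
Until the end of Section~\ref{sec:actions}, $G\acting X$ is as in Theorem~\ref{A}. Non-elementary means that there are two loxodromic elements with disjoint pairs of fixed points. The group $G$ has a largest finite normal subgroup $N$ \cite{DGO}. We use the following standard facts \cite{Gromov,DSU}.
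\begin{itemize}
\item The space $\Lambda$ has no isolated points, and all $G$-orbits in it are dense. In particular, the attracting points $f^+$ of loxodromic WPD elements $f$ are dense.
\item Loxodromic elements have north-south dynamics.
\item A subgroup $H$ with infinite limit set is either focal or non-elementary. In the second case the pairs $(h^+,h^-)$, for $h\in H$ loxodromic, are dense in $\Lambda(H)^2$.
\end{itemize}

Fix $o\in X$ and let $d(x,y)$ be the Hausdorff distance between $xNo$ and $yNo$. This is an invariant pseudometric on $G/N$, at bounded distance from $d_X(xo,yo)$. Elements of $G$ also denote their images in $G/N$. Put $|x|=d(1,x)$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$. A loxodromic element $f$ is \defin{WPD} if for each $r$ there is $m>0$ such that only finitely many $h\in G$ satisfy both $|h|\le r$ and $|f^{-m}hf^m|\le r$.

Extend the Gromov product as usual to $\bar G:=G/N\sqcup\Lambda$. We declare the points of $G/N$ isolated, and take the sets $\{x:(x|\xi)>r\}$ as a neighbourhood basis of $\xi\in\Lambda$. Then $G/N$ acts on the Hausdorff space $\bar G$ by homeomorphisms. There is $\delta$ such that
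\begin{align}
(x|z)&\geq\min\{(x|y),(y|z)\}-\delta, \label{eq:hyp}\\
(gx|g)+(x|g^{-1})&=|g|. \label{eq:sum}
\end{align}
Here \eqref{eq:hyp} holds on $\bar G$, while \eqref{eq:sum} is exact for $x\in G/N$ and holds up to $\delta$ for $x\in\Lambda$.

\paragraph{Shadows.}
For $y\in G$ let $\Sh(y,D)=\{x\in\bar G:(x|y)\ge|y|-D\}$. If this set contains $\xi\in\Lambda$, then $\Sh(y,D+\delta)$ is a neighbourhood of $\xi$. If $f$ is loxodromic, there is $D$ such that $f^+\in\Sh(f^m,D)$ for all $m\geq0$. Moreover,
\begin{equation}\label{eq:shadow}
x,\,hx\in\Sh(y,D)\quad\Longrightarrow\quad |y^{-1}hy|\le 3|h|+2D+2\delta .
\end{equation}
Indeed $(hx|hy)\geq(x|y)-|h|$, so $(y|hy)\geq|y|-D-|h|-\delta$, and $|hy|\le|h|+|y|$.

Finally, let $A(g)$ be the closure in $\bar G$ of $\{x\in G/N:(x|g)\geq|g|/4\}$. By \eqref{eq:sum}, $g$ maps the complement of $A(g^{-1})$ into $A(g)$. By \eqref{eq:hyp}, any neighbourhood of $\xi\in\Lambda$ contains $A(g)$ for all $g$ close enough to $\xi$.

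\section{Actions on hyperbolic spaces}\label{sec:actions}

Write $\cS=\cS(G,X)$. As in \cite{AG}, this space is partitioned into the invariant clopen subsets $\cS_{\mathcal C}=\{H\in\cS:H\cap N\in \mathcal C\}$, where $\mathcal C$ runs over the $G$-conjugacy classes of subgroups of $N$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item The space $\cS$ is perfect, so $\cS\subseteq\PK(G)$.
\item Each action $G\acting\cS_{\mathcal C}$ is topologically transitive. If $|\mathcal C|=1$, it is mixing at infinity and highly topologically transitive.
\item If an invariant subspace $Y\subseteq\Sub(G)$ has at least two points and is mixing at infinity, then $Y\subseteq\cS$.
\end{enumerate}
\end{theorem}

We first show that every subgroup of the second kind has a dense set of wandering points in $\Lambda$, although it need not act properly on $X$. Klein's ping-pong argument then takes the place of the combination theorems used in \cite{AG,HMO}. For earlier constructions of free products in acylindrically hyperbolic groups, see \cite{AD,AH}.

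\subsection{Wandering points}

\begin{lemma}\label{lem:wpd}
Let $f$ be a loxodromic WPD element and $C\geq0$. Then $f^+$ has an open neighbourhood $W\subseteq\bar G$ such that only finitely many $h\in G$ satisfy $|h|\le C$ and $hW\cap W\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose $D$ such that every $\Sh(f^m,D)$, $m\geq0$, is a neighbourhood of $f^+$. Let $m$ be given by the WPD condition for $r=3C+2D+2\delta$. Take $W\subseteq\Sh(f^m,D)$ and apply \eqref{eq:shadow}.
\end{proof}

Let $B_C$ be the closed set of points $\xi\in\Lambda$ such that every neighbourhood $W\subseteq\bar G$ of $\xi$ meets $hW$ for some $h\in G\sm N$ with $|h|\le C$.

\begin{lemma}\label{lem:BC}
The set $B_C$ is nowhere dense in $\Lambda$.
\end{lemma}

\begin{proof}
We first check that the fixed set in $\Lambda$ of any $h\notin N$ is nowhere dense, adapting an argument from \cite[Proposition 6.11]{AG}. Let $G_U$ be the pointwise stabiliser of a non-empty open set $U\subseteq\Lambda$. It fixes three boundary points, so it has bounded orbits. It also fixes the attracting point of a WPD element, so it is finite by Lemma~\ref{lem:wpd}. Given $\eta\in\Lambda$, choose a loxodromic $g$ with $g^-\in U$ and $g^+\ne\eta$, and an open neighbourhood $U'\subseteq U$ of $g^-$ whose closure misses $g^+$. For large $n$ we have $g^nU'\supseteq U'\cup\{\eta\}$. The finite groups $G_{g^nU'}\le G_{U'}$ are conjugate, hence equal, so $G_U$ fixes $\eta$. Thus $G_U$ is the kernel of $G\acting\Lambda$. Being finite and normal, it lies in $N$.

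Now let $U\subseteq\Lambda$ be open and non-empty. Choose a WPD element $f$ with $f^+\in U$, and $W$ as in Lemma~\ref{lem:wpd}. Some $\xi\in U\cap W$ is moved by each of the finitely many $h\notin N$ with $|h|\le C$ and $hW\cap W\ne\emptyset$. A small neighbourhood of $\xi$ in $W$ then shows that $\xi\notin B_C$.
\end{proof}

Call $W\subseteq\bar G$ \defin{$H$-wandering} if $hW\cap W=\emptyset$ for all $h\in H\sm N$. Let $\Omega(H)$ be the open set of points of $\Lambda\sm\Lambda(H)$ which have an $H$-wandering neighbourhood.

\begin{proposition}\label{prop:omega}
If $H$ is of the second kind, then $\Omega(H)$ is dense in $\Lambda$, and its complement is contained in $\Lambda(H)\cup\bigcup_{C\in\mathbb N}B_C$.
\end{proposition}

\begin{proof}
Suppose that $\Lambda(H)$ has an interior point $\xi$, and let $h_n\in H$ tend to $\xi$. For large $n$ we have $A(h_n)\cap\Lambda\subseteq\Lambda(H)$, so the $H$-invariant set $\Lambda\sm\Lambda(H)$ lies in $A(h_n^{-1})$. Since $|h_n|\to\infty$, this non-empty open set is a single point by \eqref{eq:hyp}, which is absurd. Hence $\Lambda(H)$ is nowhere dense.

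Each $\xi\in\Lambda\sm\Lambda(H)$ has an open neighbourhood $W$ and a constant $C$ such that $(x|h)\le C$ for all $x\in W$ and $h\in H$. If $h\in H$ and $hW\cap W\neq\emptyset$, then $|h|\le2C+\delta$ by \eqref{eq:sum}. So $(W\cap\Lambda)\sm B_{2C+\delta}\subseteq\Omega(H)$, and both claims follow, using Lemma~\ref{lem:BC}.
\end{proof}

\begin{lemma}\label{lem:first}
If $H$ is of the first kind, then $H$ is non-elementary and no coset $uH$ is negligible.
\end{lemma}

\begin{proof}
Suppose that $H$ is focal, with fixed point $\xi$. It contains a loxodromic $h$ with $h^+=\xi$ and an element $c$ with $ch^-\ne h^-$. The elements $c_n=h^{-n}ch^n$, $n\geq0$, are distinct, and $|c_n|$ is bounded by \eqref{eq:shadow} applied with $x=\xi$.

Take a WPD element $f$ with $f^+\neq\xi$. For $w\in H$ near $f^+$, the product $(\xi|w)$ is uniformly bounded. So by \eqref{eq:sum}, $\xi\in\Sh(w^{-1},D)$ for a fixed $D$. By \eqref{eq:shadow}, $|wc_nw^{-1}|\le C$ with $C$ independent of $w$ and $n$. Let $W$ be given by Lemma~\ref{lem:wpd}. If $w$ is close enough to $f^+$, then $w$ and all $wc_n$ lie in $W$. Thus $wc_nw^{-1}W$ meets $W$ for every $n$, a contradiction.

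So $H$ is non-elementary. Given $E_1,E_2$ with nowhere dense limit sets, choose a loxodromic $h\in H$ with $uh^+\notin\Lambda(E_1)$ and $h^-\notin\Lambda(E_2)$. Since $uh^n\to uh^+$ and $(uh^n)^{-1}\to h^-$, we have $uh^n\notin E_1\cup E_2^{-1}$ for large $n$.
\end{proof}

\subsection{Main combination lemma}

Let $F\subseteq G$ be finite, with $1\in F$. Say that $g$ is \defin{$(H,F)$-good} if $A(g)$ lies in an $H$-wandering open set $W$ such that $W$ misses $HF$ and $W\sm A(g)$ meets $\Lambda$. All elements close enough to a given point of $\Omega(H)$ are $(H,F)$-good, because $\Lambda(HF)=\Lambda(H)$ and $\Lambda$ has no isolated points. Proposition~\ref{prop:omega} therefore gives, for $H$ and $K$ of the second kind:
\begin{equation}\label{eq:good}
\text{outside a negligible set, $g$ is $(H,F)$-good and $g^{-1}$ is $(K,F)$-good.}
\end{equation}

\begin{lemma}\label{lem:comb}
Suppose that $g$ is $(H,F)$-good and $g^{-1}$ is $(K,F)$-good. Let $K'=gKg^{-1}$ and assume that $H\cap N=K'\cap N=:M$. Then $L:=\langle H,K'\rangle$ is of the second kind, and
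\[L=H*_MK',\qquad L\cap N=M,\qquad L\cap F=H\cap F,\qquad g^{-1}Lg\cap F=K\cap F.\]
\end{lemma}

\begin{proof}
Let $A=A(g)$, let $W$ witness that $g$ is good, and let $A^+=\{x\in G/N:(x|g)>3|g|/4\}\subseteq A$. By \eqref{eq:sum}, a point $x\in G/N$ is outside $A^+$ exactly when $g^{-1}x\in A(g^{-1})$. Hence each element of $K'\sm M$ maps $(G/N)\sm A^+$ into $A^+$. Each element of $H\sm M$ maps $A$ off $A$.

Consider a product $l=h_0k_1h_1\cdots k_rh_r$ with $r\geq1$, $k_j\in K'\sm M$, $h_j\in H$, and $h_j\notin M$ for $0<j<r$. Every element of $L\sm H$ has this form. The point $h_r$ is outside $A$, so applying the letters successively gives
\begin{equation}\label{eq:pp}
lN\in HA^+ .
\end{equation}
As $HA^+$ misses $HF$, we get $l\notin HFN$. This proves the first three equalities, and the last one follows by symmetry. By \eqref{eq:pp}, $L$ misses the open set $W\sm A$, which meets $\Lambda$. So $L$ is of the second kind.
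\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{B}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $H$ be of the second kind, $M=H\cap N$, and $F\ni1$ finite. The centraliser of $N$ has finite index in $G$. Choose a loxodromic $f$ in it and put $K=\langle f\rangle M$. By Lemma~\ref{lem:first}, this centraliser contains an element $g$ as in \eqref{eq:good}. Lemma~\ref{lem:comb} gives a subgroup $L\neq H$ of the second kind with $L\cap F=H\cap F$.

(ii) Let $U,V\subseteq\cS_{\mathcal C}$ be open and non-empty. Choose $K\in U$ and $H\in V$ of the second kind. Choose $F\ni1$ finite such that any member of $\cS_{\mathcal C}$ agreeing on $F$ with $K$ (resp.\ $H$) lies in $U$ (resp.\ $V$). The elements $g$ with $g(K\cap N)g^{-1}=H\cap N$ form a coset of a finite index subgroup, equal to $G$ if $|\mathcal C|=1$. For all such $g$ outside a negligible set, Lemma~\ref{lem:comb} gives $L\in gU\cap V$. Finite unions of negligible sets are negligible, so Lemma~\ref{lem:first} concludes.

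(iii) Suppose that $L\in Y\sm\cS$. Then $L$ contains a finitely generated subgroup $H$ of the first kind. Choose disjoint non-empty open sets $U,V\subseteq Y$ such that $L\in U$ and every member of $U$ contains $H$. Then $H$ fixes $U$ pointwise, so $H\subseteq\{g:gU\cap V=\emptyset\}$. Thus $H$ is negligible, contradicting Lemma~\ref{lem:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $(w_n)$ be the random walk. By \cite[Theorem 1.1]{MT}, it converges almost surely to a point $w_\infty\in\Lambda$, whose law $\nu$ has no atoms. (As $G$ is countable, $X$ may be assumed separable.) Since $\nu$ is stationary, $G$ preserves its null sets and its support is $\Lambda$. For a Borel set $B$, L\'evy's zero-one law gives
\begin{equation}\label{eq:levy}
\nu(w_n^{-1}B)\longrightarrow \mathbf 1_B(w_\infty)\quad\text{almost surely.}
\end{equation}
In particular, $\sup_{u\in G}\nu(u^{-1}B)<1$ implies $\nu(B)=0$. Steps 1 and 2 apply equally to $\check\nu$.

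\medskip\noindent\textbf{Step 1: $\nu(B_C)=0$.}
Fix non-empty open sets $U_1,U_2\subseteq\Lambda$ and a constant $D$ such that no set $\{\eta:(\eta|y)>D-\delta\}$ meets both. Let $u\in G$ and $\xi\in B_C$. If $\xi\in\Sh(u,D)$, then \eqref{eq:shadow} shows that $u^{-1}\xi\in B_{C'}$, where $C'=3C+2D+4\delta$. Otherwise $(u^{-1}\xi|u^{-1})>D-\delta$ by \eqref{eq:sum}. So $u^{-1}B_C$ misses one of the two non-empty open sets $U_j\sm B_{C'}$, which do not depend on $u$. The claim follows.

\medskip\noindent\textbf{Step 2: in Lemma~\ref{lem:comb}, if $\Lambda(H)$ and $\Lambda(K)$ are $\nu$-null and $\ell:=|g|$ is large enough, then $\Lambda(L)$ is $\nu$-null.}
Let $r$ bound $|s|$ on the support of $\mu$. Put $\pi(x)=(x|g)$, a $1$-Lipschitz function on $G$, and define
\[Z=\{|\pi-\ell/2|\le r\},\qquad R=\bigcap_{h\in H}h\{\pi\le\ell/2\},\qquad R'=\bigcap_{k\in K'}k\{\pi\geq\ell/2\}.\]
Translating by $g^{-1}$ exchanges the roles of $H$ and $K$, and those of $\pi$ and $\ell-\pi$.

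By \eqref{eq:pp}, $L\subseteq\{\pi<\ell/4\}\cup\{\pi>3\ell/4\}$. For $u\in Z$ and $x,y$ in the second set, \eqref{eq:hyp} gives
\[(u^{-1}x|u^{-1}y)=|u|-(x|u)-(y|u)+(x|y)\geq\ell/4-3r-3\delta .\]
By symmetry, the same bound holds in the first set. So $u^{-1}\Lambda(L)$ is covered by two sets of small visual diameter. Since $\nu$ has no atoms, $\nu(u^{-1}\Lambda(L))\le1/2$ for all $u\in LZ$, once $\ell$ exceeds a constant depending only on $\mu$ and the action.

The walk starts in $R$. If it steps from $R$ to a point $x\notin R$, then $\ell/2<\pi(hx)\le\ell/2+r$ for some $h\in H$. Since $hx\notin A^+$, all its other $K'$-translates are in $A^+$, so $hx\in Z\cap R'$. The symmetric statement holds for $R'$. The walk thus runs through $L$-translates of $R$ and $R'$, passing from one to the next only at points of $LZ$. By \eqref{eq:levy}, almost every path with $w_\infty\in\Lambda(L)$ eventually stays in one such translate.

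By symmetry, it now suffices to show that $\Lambda(R)\cap\Lambda(L)\subseteq\Lambda(H)$. Let $x_n\in R$ and $y_n\in L$ tend to $\xi$. We may assume that $y_n\notin H$, so that $y_n\in h_nA^+$ with $h_n\in H$. Since $\pi(h_n^{-1}x_n)\le\ell/2$, \eqref{eq:hyp} gives $(h_n^{-1}x_n|h_n^{-1}y_n)\le\ell/2+\delta$. So $h_no$ is at bounded distance from a geodesic $[x_no,y_no]$, and $h_n\to\xi$.

\medskip\noindent\textbf{Step 3.}
Let $H,K$ have null limit sets for both measures, and let $F\ni1$ be finite. By Step 1 and Proposition~\ref{prop:omega}, $\nu(\Omega(H))=\check\nu(\Omega(K))=1$. Now $w_n^{-1}$ has the law of the reflected walk at time $n$. So, with probability tending to $1$, $w_n$ is $(H,F)$-good, $w_n^{-1}$ is $(K,F)$-good, and $|w_n|$ is large. Lemma~\ref{lem:comb} and Step 2 finish the proof.
\end{proof}

\subsection{Examples}

\begin{remark}
The subgroups considered in \cite{HMO} have quasiconvex orbits and admit a transverse loxodromic element $f$ (see also \cite{AH}). This means that the axis of $f$ has uniformly bounded coarse intersection with the sets $uHo$. No translate of $\Lambda(H)$ can then come close to both $f^+$ and $f^-$, so $\Lambda(H)$ is null by \eqref{eq:levy}. The spaces of Theorems~\ref{A} and~\ref{B} therefore contain these subgroups. They also contain all of their subgroups, and all subgroups with bounded orbits.
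\end{remark}

\begin{example}[Trees]\label{ex:trees}
Let $G\acting T$ be minimal and irreducible, with two edges whose stabilisers have finite intersection. The action is partially WPD \cite{MO}. If $H\bs T$ is finite, then $H$ is of the first kind. If $H$ is finitely generated and $H\bs T$ is infinite, then $H$ preserves a proper subtree, so it is of the second kind. Hence $\cS(G,T)$ is the closure of $\{H:H\bs T\text{ is infinite}\}$, and Theorem~\ref{thm:main} contains \cite[Theorems 5.9 and 5.11]{AG}.
\end{example}

\begin{example}[Topological freeness is not enough]\label{ex:psl}
The group $G=\mathrm{PSL}_2(\Z[1/p])$ acts minimally and irreducibly on the Bruhat-Tits tree $T$ of $\mathrm{PSL}_2(\Q_p)$. A non-trivial element fixes at most two points of $\partial T=\mathbb P^1(\Q_p)$. The finitely generated subgroup $H=\mathrm{PSL}_2(\Z)$ is the stabiliser of a vertex $v$ and is transitive on each sphere around $v$. So $H\bs T$ is an infinite ray.

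We recall why $H$ is maximal. If $L\gneq H$, then $Lv$ contains a whole sphere of positive radius, and hence two vertices at distance $2$. So $Lv$ contains the sphere of radius $2$, and then every vertex at even distance from $v$. Thus $Lv=Gv$ and $L=G$. It follows that $H$ is isolated in $\Sub(G)$.
\end{example}

\section{Hyperbolic groups}\label{sec:hyp}

In this section $X$ is a Cayley graph of a hyperbolic group $G$, and limit sets are taken in $\partial G$. Infinite index quasiconvex subgroups are of the second kind. They are not always dense in $\cS(G,X)$.

\begin{example}\label{ex:strict}
Apply the Rips construction \cite{Rips} to Higman's group \cite{Higman}. This gives a hyperbolic group $G_0$ and an infinite finitely generated normal subgroup $R$, such that $G_0/R$ is infinite and has no proper finite index subgroup. Let $G$ be any hyperbolic group containing $G_0$ as an infinite index quasiconvex subgroup. Then $R$ is of the second kind. If $H\geq R$ is quasiconvex, then $H\cap G_0$ has finite index in $G_0$ by \cite{MiT}, so $H\geq G_0$. Hence $R$ is not a limit of quasiconvex subgroups.
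\end{example}

The next construction arranges relations of Rips's type in a cycle, as in Higman's group.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $G$ have generators $a_i,b_i$, for $i\in\Z/6\Z$, and relations
\[xyx^{-1}=w_{x,y}(a_{i+1},b_{i+1})\qquad\text{for }x\in\{a_i^{\pm1},b_i^{\pm1}\},\ y\in\{a_{i+1},b_{i+1}\}.\]
Choose the $w_{x,y}$ to be long words such that the presentation is $C'(1/6)$ and no relator is a proper power. Then $G$ is torsion-free and non-elementary hyperbolic. Each $H_i:=\langle a_i,b_i\rangle$ is infinite and normalises $H_{i+1}$.

\medskip\noindent\textbf{Step 1: $G=KH_0$ for some infinite index quasiconvex subgroup $K$.}
The set $\Lambda(H_{i+1})$ is closed, is $H_i$-invariant and has at least two points, so it contains $\Lambda(H_i)$. The six limit sets are therefore equal. They are then $G$-invariant, so each $H_i$ is of the first kind.

For each of the twelve generators $x\in\{a_i,b_i\}$, choose a loxodromic $h_x\in H_{i+1}$, in such a way that the $24$ points $xh_x^+$ and $h_x^-$ are distinct. Let $K$ be generated by the elements $xh_x^n$. As $n\to\infty$, these elements and their inverses tend to the $24$ points. So for large $n$, $K$ is a Schottky group: it is quasiconvex, and its limit set lies in a small neighbourhood of these points. In particular it has infinite index.

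By construction, $K\cap H_iH_{i+1}$ maps onto $H_iH_{i+1}/H_{i+1}$. Hence $KH_i\subseteq KH_{i+1}$, and the six sets $KH_i$ coincide. This common set is invariant under right multiplication by every $H_i$, so it is $G$.

\medskip\noindent\textbf{Step 2: the tree.}
Form the external semidirect products $P_i=H_{i+1}\rtimes H_i$, and let
\[G_1=P_0*_{H_1}P_1*_{H_2}P_2,\qquad G_2=P_3*_{H_4}P_4*_{H_5}P_5.\]
Let $p_0,p_1,p_2$ be the standard vertices of the Bass-Serre tree of $G_1$. We have $H_0\cap H_1=1$ in $P_0$ and $H_3\cap H_2=1$ in $P_2$. So $C:=\langle H_0,H_3\rangle\le G_1$ is the free product $H_0*H_3$, and $T_C:=C\cdot[p_0,p_2]$ is its subdivided Bass-Serre tree. In particular, $p_1$ has degree $2$ in $T_C$ and trivial stabiliser in $C$. Thus $C$ has infinite index in $G_1$. The same holds in $G_2$.

The natural map $G_1*_CG_2\to G$ is an isomorphism: the defining relations of $G$ hold in the groups $P_i$, which provides an inverse. Let $T$ be the Bass-Serre tree of this amalgam. The action on $T$ is minimal and irreducible. The element $g=a_1a_2\in P_1$ lies in neither $H_1$ nor $H_2$, so $gT_C\cap T_C=\{p_1\}$. Hence $C\cap gCg^{-1}$ fixes $p_1$, and is trivial.

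\medskip\noindent\textbf{Step 3.}
The subgroup $H_0$ fixes an edge of $T$, so $H_0\in\cS(G,T)$. Consider the open neighbourhoods $U=\{L:H_0\le L\ne G\}$ of $H_0$ and $V=\{L:K\le L\}$ of $K$. By Step 1, every conjugate of $H_0$ is a $K$-conjugate, and so generates $G$ together with $K$. Thus $gU\cap V=\emptyset$ for all $g\in G$. The last assertion of the theorem follows from Theorem~\ref{A}, applied to $X$ and to $T$.
\end{proof}

\section{Fibering over the infinite dihedral group}

To prove Theorem~\ref{E}, we need a character with finitely generated kernel whose sign is reversed by a deck transformation. We first give a version of Kielak's theorem in which the character is a combination of prescribed ones. We then construct enough sign-reversed characters from hyperplanes.

\subsection{Virtual fibering with prescribed characters}

The next proposition is a variant of results of Kielak \cite{Kielak}, Jaikin-Zapirain \cite{JZ} and Okun--Schreve \cite{OS}, and follows their strategy. In particular, the approximation of a lexicographic order by characters appears in \cite{OS}. We give a direct proof of the form that we need.

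\begin{proposition}\label{prop:kielak}
Let $E$ be a non-trivial finitely generated subgroup of a right-angled Artin group, with $\beta_1^{(2)}(E)=0$. Let $E=E_0\geq E_1\geq\cdots$ be finite index normal subgroups. Let $\chi_i\colon E_i\to\R$ be homomorphisms whose kernels $K_i$ are normal in $E$ and satisfy
\[K_{i+1}\le K_i\le E_{i+1},\qquad \textstyle\bigcap_iK_i=1 .\]
Put $\psi_{n,t}=\sum_{i\le n}t^i\chi_i|_{E_n}$. Then there are $n$ and $t>0$ such that $\psi_{n,t}\neq0$ and every homomorphism $E_n\to\Q$ close enough to $\psi_{n,t}$ has finitely generated kernel.
\end{proposition}

We use two known results.
\begin{itemize}
\item The ring $\Q E$ generates a skew field $\cD$, the Linnell skew field, and $\beta_1^{(2)}(E)=\dim_\cD H_1(E;\cD)$. If $\cD(H)$ is the skew subfield generated by $H\le E$, then representatives of distinct cosets $Hg$ are left linearly independent over $\cD(H)$. They form a basis of $\cD$ if $H$ is normal of finite index. If $K\unlhd H$ and $H/K$ is free abelian, then $\cD(H)$ is the Ore field of fractions of $\bigoplus_{Kg\subseteq H}\cD(K)g$. See \cite[Sections 1 and 3]{OS}.
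\item (Sikorav) Let $H$ be finitely generated and $\phi\colon H\to\Q$ non-zero. The Novikov ring $\widehat{\Q H}{}^{\phi}$ consists of the formal series with finitely many terms in each set $\{\phi\le r\}$. The kernel of $\phi$ is finitely generated if $H_1(H;\widehat{\Q H}{}^{\phi})=H_1(H;\widehat{\Q H}{}^{-\phi})=0$. See \cite{Kielak} and \cite[Theorem 5.3]{Fisher}.
\end{itemize}

\begin{proof}
Say that a statement holds for \emph{almost all} $(n,t)$ if, for each large enough $n$, it holds for all small enough $t>0$.

\medskip\noindent\textbf{Step 1: valuations.}
Extend $\chi_i$ to a function $h_i\colon E\to\R$ with $h_i(kg)=\chi_i(k)+h_i(g)$ for all $k\in E_i$ and $g\in E$. Put $h_{n,t}=\sum_{i\le n}t^ih_i$. The polynomial $t\mapsto h_{n,t}(g)$ depends only on the coset $K_ng$. It also determines this coset: if $i\le n$ is least with $k\notin K_i$, then $k\in E_i$ and $h_i(kg)\neq h_i(g)$.

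Let $P_n=\bigoplus_{K_ng\subseteq E}\cD(K_n)g$, and let $P_n'$ be the subring given by the cosets in $E_n$. For $p\in P_n$, let $v_{n,t}(p)$ be the minimum of $h_{n,t}$ on the cosets supporting $p$, with $v_{n,t}(0)=\infty$. Since $\cD$ has no zero divisors, $v_{n,t}(qp)=v_{n,t}(q)+v_{n,t}(p)$ for $q\in P_n'$. Every $x\in\cD$ is a fraction $q^{-1}p$ with $q\in P'_n$ and $p\in P_n$. By the Ore condition, $v_{n,t}(x):=v_{n,t}(p)-v_{n,t}(q)$ is well defined and restricts to a valuation of $\cD(E_n)$. For a transversal $T_n$ of $E_n$ and $y_g\in\cD(E_n)$, we have
\begin{equation}\label{eq:norm}
v_{n,t}\Big(\sum_{g\in T_n}y_gg\Big)=\min_{g\in T_n}\big(v_{n,t}(y_g)+h_{n,t}(g)\big).
\end{equation}
So $v_{n,t}$ defines a topology on $\cD$ in which all left $\cD(E_n)$-linear maps, such as right multiplications, are continuous.

Let $m\geq n$ and $x\ne0$, and write $x=q^{-1}p$ with $q\in P_m'\subseteq P_n'$ and $p\in P_m\subseteq P_n$. By linear independence, the supports of $p$ and $q$ modulo $K_n$ are the images of their supports modulo $K_m$. Hence
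\begin{equation}\label{eq:compat}
v_{m,t}(x)=v_{n,t}(x)+O(t^{n+1})\qquad\text{as }t\to0 .
\end{equation}
For small $t$, $v_{n,t}(x)$ is a polynomial in $t$ of degree at most $n$. Write $x\succ_n y$ if $v_{n,t}(x)>v_{n,t}(y)$ for all small $t$. By \eqref{eq:compat}, $x\succ_ny$ implies $x\succ_my$ for all $m\geq n$.

Every $x\neq0$ has an \emph{$n$-leading term}, that is, a non-zero element $a$ of some $\cD(K_n)g$ with $x-a\succ_na$. For $x\in P_n$, this holds because distinct cosets give distinct polynomials. For $x=q^{-1}p$, take $a=q_0^{-1}p_0$, where $q_0,p_0$ are the leading terms of $q,p$, and use $q(x-a)=(p-p_0)-(q-q_0)a$.

\medskip\noindent\textbf{Step 2: approximation by the group ring.}
Let $M_{n,t}$ be the $v_{n,t}$-closure of $\Q E$ in $\cD$. Let $\mathcal R$ be the set of $x\in\cD$ such that $M_{n,t}\,x\subseteq M_{n,t}$ for almost all $(n,t)$. This is a subring containing $\Q E$. We show that it is closed under inversion, so that $\mathcal R=\cD$.

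Let $0\ne x\in\mathcal R$, and fix $n$ large. For $g\in E$, let $a_g$ be an $n$-leading term of $gx$, chosen so that $a_{kg}=ka_g$ for $k\in E_n$. For small $t$ we have $gx\in M_{n,t}$, so some $y\in\Q E$ satisfies $v_{n,t}(a_g-y)>v_{n,t}(a_g)$. Then $a_g$ is the component of $y$ on one coset of $K_n$. In particular $a_g\in\Q E$.

Up to translation there are finitely many $a_g$, so their supports all inject into $E/K_{n'}$ for some $n'\geq n$. The $n'$-leading term of $a_g$ is then a monomial $c_g\sigma(g)$, with $c_g\in\Q^\times$ and $\sigma(g)\in E$. For $k\in E_{n'}$ we have $c_{kg}=c_g$ and $\sigma(kg)=k\sigma(g)$. Moreover
\begin{equation}\label{eq:mono}
gx-c_g\sigma(g)\succ_m\sigma(g)\qquad\text{for all }g\in E\text{ and }m\geq n'.
\end{equation}

We claim that $\sigma$ is injective. Suppose that $\sigma(kg)=\sigma(g)$ with $k\ne1$, and let $i$ be least with $k\notin K_i$. Then $k\in E_i$, so $v_{i,t}(kgx)-v_{i,t}(gx)=t^i\chi_i(k)$, with $\chi_i(k)\neq0$. But for large $m$ and small $t$, \eqref{eq:mono} gives $v_{m,t}(kgx)=v_{m,t}(gx)$. This contradicts \eqref{eq:compat}. Being injective and equivariant under a finite index subgroup, $\sigma$ is a bijection of $E$.

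Fix $m\geq n'$ and $t$ small. Let $\Phi$ be the $\cD(E_m)$-linear map of $\cD$ with $\Phi(\sigma(g))=c_g^{-1}g$, and put $\Psi(z)=z-\Phi(z)x$. Both maps preserve $M_{m,t}$. By \eqref{eq:norm} and \eqref{eq:mono}, there is $\eta>0$ with $v_{m,t}(\Psi z)\geq v_{m,t}(z)+\eta$ for all $z$. For $z\in M_{m,t}$, the elements $y_j=\Phi(z+\Psi z+\dots+\Psi^{j-1}z)$ lie in $M_{m,t}$ and satisfy $y_jx=z-\Psi^jz\to z$. Thus $y_j\to zx^{-1}$, and $zx^{-1}\in M_{m,t}$. So $x^{-1}\in\mathcal R$.

\medskip\noindent\textbf{Step 3: Novikov homology.}
Take a free resolution $C_*$ of $\Q$ over $\Q E$, with $C_0$ and $C_1$ finitely generated. Write maps as matrices acting on the right of row vectors. As $H_1(E;\cD)=0$, there are matrices $s_0,s_1$ over $\cD$, with finitely many non-zero entries, such that $\partial_1s_0+s_1\partial_2=I$.

Using $T_n$, regard $C_*$ as a free resolution over $\Q E_n$, and $s_0,s_1$ as matrices over $\cD(E_n)$. By Step 2 and \eqref{eq:norm}, for almost all $(n,t)$ their entries lie in the $v_{n,t}$-closure of $\Q E_n$. Approximating them gives matrices $s_0',s_1',B$ over $\Q E_n$ such that
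\[\partial_1s_0'+s_1'\partial_2=I-B,\]
and $\psi_{n,t}$ is positive on the finite support of $B$. Any character $\phi$ near $\psi_{n,t}$ is also positive there. If $z$ is a $1$-cycle over $\widehat{\Q E_n}{}^\phi$, then $z-zB=zs_1'\partial_2$. So all $zB^j$ are cycles, and $z=(\sum_{j\geq0}zB^j)s_1'\partial_2$ is a boundary.

The same argument applies to the characters $-\chi_i$. Some $\chi_i$ is non-zero, so $\psi_{n,t}\ne0$ for almost all $(n,t)$. Sikorav's theorem concludes.
\end{proof}

\subsection{A sign character which vanishes on hyperplanes}

Let $A=A_\Gamma$ be the right-angled Artin group of a finite graph $\Gamma$, and let $X_\Gamma$ be the universal cover of its Salvetti complex. Its edges $(x,xv)$ are oriented and labelled by the vertices $v$ of $\Gamma$. The dual hyperplane $[x,v]$ corresponds to the pair $(v,xA_{\lk(v)})$. Two hyperplanes cross exactly when they can be written $[x,u]$ and $[x,v]$ with $u,v$ adjacent. We say that they \emph{meet} if they cross or are equal.

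Set $A^{(0)}=A$. Let $A^{(i+1)}$ consist of the $g\in A^{(i)}$ such that a path from a vertex $x$ to $gx$ crosses each $A^{(i)}$-orbit of hyperplanes an even number of times. This condition depends neither on $x$ nor on the path. So each $A^{(i)}$ is normal in $A$, and its index is a power of $2$. This is a version of the tower of double covers used by Agol \cite{Agol08}.

\begin{lemma}\label{lem:tower}
We have $\bigcap_iA^{(i)}=1$.
\end{lemma}

\begin{proof}
It suffices to show that the hyperplanes crossed by a geodesic of length at most $\ell$ lie in distinct $A^{(\ell)}$-orbits. This is clear for $\ell=1$. Assume it for $\ell$. Let $epe'$ be a geodesic of length $\ell+1$ whose extreme edges, labelled $v$, are dual to $Y$ and $gY$, with $g\in A^{(\ell+1)}$. The path $p$ cannot begin with a label in $\lk(v)$: exchanging that edge with $e$ would give a geodesic of length $\ell$ crossing $Y$ and $gY$.

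Let $x,x'$ be the origins of the oriented edges underlying $e,e'$, and let $q$ be the subpath between them. Let $e''$ be the first edge of $p$, or the only edge of $q$ if $p$ is empty. Its label is not in $\lk(v)$. By induction, $q$ crosses the $A^{(\ell)}$-orbit of the hyperplane of $e''$ exactly once. Since $gx\in x'A_{\lk(v)}$, we can extend $q$ to a path from $x$ to $gx$ without crossing this orbit again. This contradicts $g\in A^{(\ell+1)}$.
\end{proof}

\begin{proposition}\label{prop:sign}
Let $G$ be as in Theorem~\ref{E}. There are a finite index subgroup $\hat G$, an embedding $\hat G\le A=A_\Gamma$ and a homomorphism $\varepsilon\colon\hat G\to\{\pm1\}$ such that
\begin{enumerate}[(a)]
\item $\varepsilon$ is trivial on the stabiliser in $\hat G$ of every hyperplane;
\item $\varepsilon$ is non-trivial on $\hat G\cap A^{(i)}$ for every $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
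\textbf{Step 1: an element of full support.}
Pass to a finite index subgroup so that $G\le A_\Gamma$, and choose $\Gamma$ with as few vertices as possible. Then no retraction of $A_\Gamma$ onto a proper standard subgroup is injective on $G$.

Any two non-trivial normal subgroups of $G$ intersect non-trivially. Otherwise they would commute, whereas both are non-elementary in a non-elementary acylindrical action \cite[Lemma 7.1]{Osin}, where loxodromic elements have virtually cyclic centralisers. It follows that $\Gamma$ is not a join. It also follows that some $g\in G\sm\{1\}$ is killed by all the proper retractions. After conjugating $G$ in $A$, we may assume that $g$ is cyclically reduced. It involves every generator.

\medskip\noindent\textbf{Step 2: two independent hyperplanes.}
For $H\le A$ and a hyperplane $Z$, let $c_{HZ}\colon H\to\Z$ count with signs the crossings of a path from $1$ to $h$ with the orbit $HZ$. Put $G_i=G\cap A^{(i)}$. Let $V_i$ be the rational span of the $c_{G_iZ}$, and $J_i\le G_{i+1}$ their common kernel. Restriction embeds $V_i$ in $V_{i+1}$. If $\dim V_i\le1$ for all $i$, then $J_i$ is eventually constant, hence trivial by Lemma~\ref{lem:tower}, and $G$ is virtually cyclic. This is excluded. So, after replacing $G$ by some $G_i$ and $g$ by a power, there are $Z_1,Z_2$ such that $c_{GZ_1}$ and $c_{GZ_2}$ are linearly independent.

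\medskip\noindent\textbf{Step 3: separating them.}
The complement graph of $\Gamma$ is connected. So there is a periodic sequence $v_1,v_2,\dots$, of period $k$ say, which contains every vertex and whose consecutive terms are not adjacent in $\Gamma$. Given $m$, for large $n$ the geodesic spelling $g^n$ contains edges labelled $v_1,\dots,v_m$ in this order. Their hyperplanes $Y_1,\dots,Y_m$ are nested, since consecutive ones do not cross. Hyperplanes with the same label never cross, so any hyperplane meets at most $k$ of the $Y_j$.

If a hyperplane $Y$ meets both $Z_1$ and $g^nZ_2$, then the connected set $Z_1\cup Y\cup g^nZ_2$ passes at bounded distance from $1$ and from $g^n$. It therefore meets all but a bounded number of the $Y_j$, which is impossible for large $m$. Replacing $Z_2$ by $g^nZ_2$, we may assume that no hyperplane meets both $Z_1=[x_1,u_1]$ and $Z_2=[x_2,u_2]$.

We carry this over to a finite cover, using the canonical completion of Haglund and Wise \cite{HW}. Let $D\subseteq A$ be a finite convex set containing $1,x_1,x_2$. Let each generator $v$ permute each segment $x\langle v\rangle\cap D$ cyclically, sending $x$ to $xv$ whenever $xv\in D$. For adjacent $u,v$, the sets $x\langle u,v\rangle\cap D$ are rectangles, so this defines a right action of $A$ on $D$. It satisfies $1\cdot x=x$ for $x\in D$, and $y\cdot A_{\lk(v)}\subseteq yA_{\lk(v)}$ for $y\in D$.

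The map $[x,v]\mapsto[1\cdot x,v]$ is thus well defined, preserves meeting, and fixes $Z_1$ and $Z_2$. It is constant on the orbits of the finite index subgroup $G'\le G$ which fixes $1\in D$. Hence no hyperplane meets both a member of $G'Z_1$ and a member of $G'Z_2$.

\medskip\noindent\textbf{Step 4: the character.}
The images of $Z_1$ and $Z_2$ in $G'\bs X_\Gamma$ are disjoint, embedded and two-sided. The transfer sends $c_{G'Z_j}$ to a positive multiple of $c_{GZ_j}$, so their dual classes are independent. Their dual graph, which has two edges, is therefore a rose. We obtain an epimorphism $\rho\colon G'\to F(z_1,z_2)$ which reads the crossings with $G'Z_1$ and $G'Z_2$. A path along a hyperplane $Y$ only crosses hyperplanes meeting $Y$. So by Step 3, $\rho$ maps each hyperplane stabiliser into a conjugate of $\langle z_1\rangle$ or of $\langle z_2\rangle$.

Send $z_1,z_2$ to two $3$-cycles generating the alternating group $\Alt(4)$. This gives an epimorphism $\theta\colon G'\to\Alt(4)$ under which hyperplane stabilisers have images of odd order. Let $\hat G$ be the preimage of a subgroup of order $2$, and $\varepsilon=\theta|_{\hat G}$. Then (a) holds. The subgroup $G'\cap A^{(i)}$ is normal of $2$-power index in $G'$, and $\Alt(4)$ has no non-trivial quotient which is a $2$-group. So $\theta(G'\cap A^{(i)})=\Alt(4)$, which gives (b).
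\end{proof}

\subsection{Proof of Theorem \ref{E}}

If $G$ virtually fibers over $D_\infty$, then it virtually fibers over $\Z$, so $\beta_1^{(2)}(G)=0$ (see \cite{Kielak}).

Conversely, assume that $\beta_1^{(2)}(G)=0$, and take $\hat G$ and $\varepsilon$ from Proposition~\ref{prop:sign}. Put $\hat G_i=\hat G\cap A^{(i)}$ and $E_i=\hat G_i\cap\ker\varepsilon$. By (a), we can assign a sign $s(Y)$ to each hyperplane so that $s(uY)=\varepsilon(u)s(Y)$ for $u\in\hat G$. For a $\hat G_i$-orbit $O$ of hyperplanes, let $c_O(x,y)$ be the sum over $Y\in O$ of $s(Y)$ times the signed number of crossings of $Y$ by a path from $x$ to $y$. Then $c_O$ is additive under concatenation, and $c_{uO}(ux,uy)=\varepsilon(u)c_O(x,y)$.

Consequently, for $g\in E_i$ the integer $\chi_O(g):=c_O(x,gx)$ does not depend on $x$. This defines a homomorphism $E_i\to\Z$, and
\begin{equation}\label{eq:twist}
\chi_{uO}(ugu^{-1})=\varepsilon(u)\chi_O(g)\qquad\text{for }u\in\hat G.
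\end{equation}
Choose rationally independent real numbers $\lambda_O$ and set $\chi_i=\sum_O\lambda_O\chi_O$, summing over the $\hat G_i$-orbits. The sum is finite at each element. Its kernel is $K_i=\bigcap_O\ker\chi_O$, which is normal in $\hat G$ by \eqref{eq:twist}. Each $A^{(i)}$-orbit is a union of $\hat G_i$-orbits, and signs do not affect parity, so $K_i\le E_{i+1}$. Each $\hat G_i$-orbit is a union of $\hat G_{i+1}$-orbits, so $K_{i+1}\le K_i$. Finally $\bigcap K_i=1$ by Lemma~\ref{lem:tower}.

Apply Proposition~\ref{prop:kielak} to $E_0$ to obtain $\psi=\psi_{n,t}$. By (b) there is $u\in\hat G_n$ with $\varepsilon(u)=-1$. By \eqref{eq:twist}, $\psi$ lies in the $(-1)$-eigenspace of $u$ in $\mathrm{Hom}(E_n,\R)$. This subspace is defined over $\Q$, so it contains a non-zero rational character $\phi$ with finitely generated kernel. Then $\ker\phi$ is normal in $\hat G_n$. The quotient has an infinite cyclic subgroup of index $2$ which is inverted by $u$, so it is $D_\infty$. \qed

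\subsection{Hyperbolic 3-manifold groups}

\begin{proof}[Proof of Theorem~\ref{D}]
The action on $\mathbb H^3$ is proper, hence partially WPD, so $\cS(G,\mathbb H^3)\subseteq\PK(G)$ by Theorem~\ref{A}. We first show that the third derived set $\Sub(G)'''$ lies in $\cS(G,\mathbb H^3)$. For closed manifolds, this upper bound on the rank is due to \cite{AG}.

Finite index subgroups are isolated. An infinite index subgroup outside $\cS(G,\mathbb H^3)$ contains a finitely generated subgroup of the first kind. The latter is not a lattice, so it is geometrically infinite. By the tameness and covering theorems (see \cite{AFW}), it contains a finitely generated group $H$ which is normal in a finite index subgroup $G'\le G$, with $G'/H\cong\Z$. Let $\mathcal O$ be the clopen set of overgroups of such an $H$. We claim that $\mathcal O$ misses $\Sub(G)'''$.

Let $G''\geq G'$ be the commensurator of $H$ in $G$, and let $H_0$ be the intersection of the finitely many $G''$-conjugates of $H$. Then $G''/H_0$ is two-ended, so there is a homomorphism $\pi\colon G''\to D_\infty$ whose kernel contains $H_0$ with finite index. Let $L\in\mathcal O$ have infinite index in $G$. Then $[L:H]<\infty$, so $L$ is finitely generated, $L\le G''$, and $\pi(L)$ is finite. If $\pi(L)\neq1$, it is a maximal finite subgroup of $D_\infty$. In that case $L$ has only finitely many overgroups of infinite index in $G$, so $L\notin\Sub(G)''$. Only finitely many $L\in\mathcal O$ lie in $\ker\pi$. Thus $\mathcal O\cap\Sub(G)''$ is finite, which proves the claim. Hence $\PK(G)=\cS(G,\mathbb H^3)$ and $\rkCB(G)\le3$.

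The group $G$ virtually embeds in a right-angled Artin group \cite{Agol13,Wise}, and $\beta_1^{(2)}(G)=0$ \cite{Luck}. By Theorem~\ref{E}, a finite index subgroup maps onto $D_\infty$ with finitely generated kernel $H$. Taking preimages embeds $\Sub(D_\infty)$ in $\Sub(G)$. In $D_\infty$, the trivial subgroup is a limit of subgroups of order $2$, each of which is a limit of finite index subgroups. So $H\in\Sub(G)''$, whereas $H\notin\Sub(G)'''$ by the claim. Therefore $\rkCB(G)=3$.
\end{proof}

\section{Remaining questions}

Theorem~\ref{C} rules out a largest transitive subspace containing the trivial subgroup. We have not been able to decide the following weaker statement.

\begin{question}
Let $G$ be a non-elementary hyperbolic group with no non-trivial finite normal subgroup, and $X$ a Cayley graph of $G$. Is $\cS(G,X)$ maximal among topologically transitive subspaces of $\Sub(G)$?
\end{question}

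By Step 3 of the proof of Theorem~\ref{C}, it would suffice to find, for each finitely generated $H$ of the first kind, a finitely generated $K$ of the second kind with $G=KH$.

\begin{question}
In the setting of Theorem~\ref{B}, can a finitely generated subgroup of the second kind have a limit set of positive hitting measure? If it cannot, then all of $\cS(G,X)$ is topologically $\mu$-mixing.
\end{question}

\begin{thebibliography}{99}\small
\bibitem{AD} C.~Abbott and F.~Dahmani, Property $P_{naive}$ for acylindrically hyperbolic groups, \emph{Math. Z.} 291 (2019).
\bibitem{AH} C.~Abbott and M.~Hull, Random walks and quasi-convexity in acylindrically hyperbolic groups, \emph{J. Topol.} 14 (2021).
\bibitem{Agol08} I.~Agol, Criteria for virtual fibering, \emph{J. Topol.} 1 (2008).
\bibitem{Agol13} I.~Agol, The virtual Haken conjecture, with an appendix by I.~Agol, D.~Groves and J.~Manning, \emph{Doc. Math.} 18 (2013).
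\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold groups}, EMS, 2015.
\bibitem{AG} P.~Azuelos and D.~Gaboriau, Perfect kernel and dynamics: from Bass-Serre theory to hyperbolic groups, arXiv:2308.05954, version of October 2024.
\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017).
\bibitem{DSU} T.~Das, D.~Simmons and M.~Urba\'nski, \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}, AMS, 2017.
\bibitem{Fisher} S.~P.~Fisher, Improved algebraic fibrings, \emph{Compos. Math.} 160 (2024).
\bibitem{Gromov} M.~Gromov, Hyperbolic groups, in \emph{Essays in group theory}, Springer, 1987.
\bibitem{HW} F.~Haglund and D.~Wise, Special cube complexes, \emph{Geom. Funct. Anal.} 17 (2008).
\bibitem{Higman} G.~Higman, A finitely generated infinite simple group, \emph{J. London Math. Soc.} 26 (1951).
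\bibitem{HMO} M.~Hull, A.~Minasyan and D.~Osin, Subgroup mixing and random walks in groups acting on hyperbolic spaces, arXiv:2407.16069.
\bibitem{JZ} A.~Jaikin-Zapirain, The universality of Hughes-free division rings, \emph{Selecta Math.} 27 (2021).
\bibitem{Kielak} D.~Kielak, Residually finite rationally solvable groups and virtual fibring, \emph{J. Amer. Math. Soc.} 33 (2020).
\bibitem{Luck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.
\bibitem{MT} J.~Maher and G.~Tiozzo, Random walks on weakly hyperbolic groups, \emph{J. Reine Angew. Math.} 742 (2018).
\bibitem{MiT} M.~Mihalik and W.~Towle, Quasiconvex subgroups of negatively curved groups, \emph{J. Pure Appl. Algebra} 95 (1994).
\bibitem{MO} A.~Minasyan and D.~Osin, Acylindrical hyperbolicity of groups acting on trees, \emph{Math. Ann.} 362 (2015).
\bibitem{OS} B.~Okun and K.~Schreve, Orders and fibering, arXiv:2403.16102.
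\bibitem{Osin} D.~Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{Rips} E.~Rips, Subgroups of small cancellation groups, \emph{Bull. London Math. Soc.} 14 (1982).
\bibitem{Wise} D.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, 2021.
\end{thebibliography}

\end{document}
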